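\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\A{\mathcal A}
\def\F{\mathcal F}
\def\one{\mathbf 1}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Shortest crucial words for abelian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study words that avoid abelian $k$-th powers but cannot be prolonged by any letter without creating one. We prove the conjecture of Glen, Halld\'orsson and Kitaev that, for $k\geq4$ and large $n$, the shortest such word over $n$ letters has length $k^2(n-1)-k-1$. The formula holds for $n\geq6k$ and fails for $4\leq n\leq k/12$. We also show that the shortest word which can be prolonged on neither side has length $k(k+1)n+O(k^2)$.
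\end{abstract}

\section{Introduction}

The avoidance of abelian powers goes back to a question of Erd\H os~\cite{Er}. Dekking showed that abelian cubes are avoidable over three letters and abelian fourth powers over two~\cite{De}, and Ker\"anen showed that abelian squares are avoidable over four~\cite{Ke}. Even over a large alphabet, however, a word built letter by letter can reach a dead end, where every further letter creates an abelian $k$-th power. Such a word is called \emph{crucial}, and the least length of a crucial word over $n$ letters is denoted by $\ell_k(n)$.

Exact formulas for $\ell_k(n)$ have been known only for squares and cubes. Evdokimov and Kitaev proved $\ell_2(n)=4n-7$ for $n\geq3$~\cite{EK}. Glen, Halld\'orsson and Kitaev proved $\ell_3(n)=9n-13$ for $n\geq5$, and gave a construction showing that
\begin{equation}\label{upper}
\ell_k(n)\leq k^2(n-1)-k-1\qquad\text{for all $k\geq2$ and $n\geq4$}.
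\end{equation}
They conjectured that equality holds for every $k\geq4$ and all sufficiently large $n$~\cite{GHK}. The best lower bound known to us is due to Avgustinovich and the same three authors~\cite{AGHK}:
$$
\ell_k(n)\geq k^2n-(2k^3-3k^2+k+1)\qquad\text{for $n\geq2k-1$}.
$$
It leaves a gap of order $k^3$. The two-sided version of the problem concerns \emph{maximal} words, which can be prolonged neither to the left nor to the right. For abelian squares, Bullock refined the work of Korn~\cite{Ko} and located the least length of a maximal word between $6n-29$ and $6n-12$ for $n\geq8$~\cite{Bu}. We know of no comparable result for higher powers.

In this paper we prove the conjecture. We show that equality holds in~\eqref{upper} for all $k\geq4$ and $n\geq6k$ (Corollary~\ref{main}). The inequality is strict for $4\leq n\leq k/12$ (Proposition~\ref{fails}), so the threshold has the right order of magnitude. The same method determines the least length of a maximal word for every $k\geq4$, up to an error independent of $n$ (Section~\ref{Maximal}).

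As in~\cite{GHK,AGHK}, we start from the nested suffixes that the individual letters complete to abelian powers, and we look for letters with fewer than $k^2$ occurrences. The new step is to compare two such suffixes at all their block boundaries at once. This forces the ratios of letter counts to be neighbouring Farey fractions.

\section{Preliminaries}

Throughout the paper, $k\geq4$ is a fixed integer.

\subsection{Parikh vectors, abelian powers, and crucial words}

Let $\A=\{1,\ldots,n\}$. The \emph{Parikh vector} $\Psi(W)$ of a word $W$ lists the numbers of occurrences of the letters in $W$. We write $v(a)$ for the coordinate of a vector $v$ at the letter $a$, $e_a$ for the unit vectors, and $\one=e_1+\cdots+e_n$. Vectors are compared coordinatewise. A \emph{run} is a maximal sequence of consecutive equal letters in a word.

An \emph{abelian $k$-th power} is a word $X=X_1\cdots X_k$ whose \emph{blocks} $X_i$ are non-empty and have the same Parikh vector. The $k+1$ positions bounding the blocks are the \emph{cuts}. If $X$ contains two different letters, then no block lies inside a run, so every run meets at most two blocks.

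A word is \emph{free} if none of its factors is an abelian $k$-th power. A free word $W$ is \emph{crucial} if $Wx$ is not free for any $x\in\A$. It is \emph{maximal} if both $W$ and its reversal are crucial.

\subsection{Farey fractions}

Let $\F$ be the set of fractions in $[0,1]$ with denominator at most $k$. Denominators always refer to lowest terms. If $i_1/j_1<i_2/j_2$ are consecutive in $\F$, then
\begin{equation}\label{farey}
i_2j_1-i_1j_2=1\qquad\text{and}\qquad j_1+j_2>k,
\end{equation}
see~\cite[Chapter III]{HW}. We call a fraction \emph{simple} if its denominator is at most $k/2$. By~\eqref{farey}, two consecutive elements of $\F$ cannot both be simple.

\section{Systems of Parikh vectors}

All our lower bounds use only the following structure.

\begin{definition}
A \emph{system} over $\A$ is a family $(v_x)_{x\in\A}$ of vectors in $\mathbb N_0^{\A}$ such that $v_x(x)\geq1$ and any two of the vectors
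$$
jv_x-e_x\qquad(x\in\A,\ 1\leq j\leq k)
$$
are comparable. The sum of the coordinates of $v_x$ is denoted by $p_x$.
\end{definition}

\begin{observation}\label{word}
If $W$ is crucial, there is a system such that each vector $jv_x-e_x$, $1\leq j\leq k$, is the Parikh vector of a suffix of $W$.
\end{observation}

\begin{proof}
The word $Wx$ ends with an abelian $k$-th power. Let $v_x$ be the Parikh vector of its blocks. Its last $j$ blocks, without the final $x$, form a suffix of $W$, and Parikh vectors of suffixes are comparable.
\end{proof}

\begin{observation}\label{mono}
If $x\neq y$ and $p_x\leq p_y$, then $v_x\leq v_y$ and $v_x(y)<v_y(y)$.
\end{observation}

\begin{proof}
We have $kv_x-e_x\leq kv_y-e_y$, that is, $k(v_y-v_x)\geq e_y-e_x$.
\end{proof}

We may therefore number the letters so that $p_1<\cdots<p_n$. If we keep only the vectors and coordinates belonging to a subset of $\A$, we get a system again, with the letters in the same order. We call it a \emph{restriction}.

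\begin{definition}
The \emph{count} of a letter $a$ is $c_a=v_n(a)\geq1$. The \emph{deficit} of the system is
$$
D=\sum_{a\in\A}(k-c_a)=kn-p_n.
$$
The system is \emph{light} if $c_a\leq k$ for all $a$.
\end{definition}

The conjecture will follow from the bound $D\leq k+1$. To prove it, we compare two letters $x<y$. For $0\leq i\leq k$ and $1\leq j\leq k$, let $E(i,j)=(iv_y-e_y)-(jv_x-e_x)$. The coordinates of this vector are
\begin{align*}
E_x(i,j)&=iv_y(x)-jv_x(x)+1,\\
E_y(i,j)&=iv_y(y)-jv_x(y)-1,\\
E_a(i,j)&=iv_y(a)-jv_x(a)\qquad(a\neq x,y).
\end{align*}
They sum to $ip_y-jp_x$, and no two of them have opposite signs. (For $i=0$, none is positive.)

In a light system, put $\rho_a=v_x(a)/v_y(a)$ whenever $v_y(a)>0$. Then $\rho_a\in\F$. Let $I(x,y)=[l,u]$, where $l=i_1/j_1$ and $u=i_2/j_2$ are the consecutive elements of $\F$ with $l\leq p_x/p_y<u$.

\begin{proposition}\label{pair}
For any letters $x<y$ of a light system, the following holds.
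\begin{itemize}
\item[(i)] If $a\neq x,y$ and $v_y(a)>0$, then $\rho_a\in\{l,u\}$.
\item[(ii)] $\rho_y\leq l<u\leq\rho_x$.
\item[(iii)] The numbers $j_2v_x(x)-i_2v_y(x)$ and $i_1v_y(y)-j_1v_x(y)$ belong to $\{0,1\}$. If $u$ is simple, then $\rho_x=u$.
\item[(iv)] No simple fraction lies strictly between $\rho_y$ and $\rho_x$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $E(i_1,j_1)\leq0\leq E(i_2,j_2)$. The coordinate $a$ gives $l\leq\rho_a\leq u$, hence (i). The inequalities $E_x(i_1,j_1)\leq0$ and $E_y(i_2,j_2)\geq0$ give $\rho_x>l$ and $\rho_y<u$, hence (ii).

The two numbers in (iii) are non-negative by (ii). They are at most $1$ because $E_x(i_2,j_2)\geq0$ and $E_y(i_1,j_1)\leq0$. If $u$ is simple, then also $E_x(2i_2,2j_2)\geq0$, so the first number is $0$.

Finally, a simple fraction $i/j$ with $\rho_y<i/j<\rho_x$ would give $E_x(2i,2j)<0<E_y(2i,2j)$.
\end{proof}

Put $f_a(x)=v_x(a)/c_a$. We say that $x$ \emph{dominates} $a$ if $f_x(x)>f_a(x)$.

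\begin{corollary}\label{dom}
Of any two letters of a light system, at least one dominates the other.
\end{corollary}

\begin{proof}
The inequality $\rho_y<\rho_x$ is equivalent to $f_x(x)f_y(y)>f_y(x)f_x(y)$.
\end{proof}

\section{On the letters of a light system}

In this section the system is light. For $x<n$ we write $I_x=I(x,n)$. By Proposition~\ref{pair}(i), $f_a(x)$ is an end of $I_x$ whenever $a\neq x,n$. We call a letter $x<n$ \emph{lower} if $I_x=[0,\frac1k]$, \emph{upper} if $I_x=[\frac{k-1}k,1]$, and \emph{middle} otherwise. Our aim is to show that all but boundedly many letters are upper.

\begin{observation}\label{lowerletter}
There is at most one lower letter, and its count is at least $k-1$.
\end{observation}

\begin{proof}
For a lower letter $x$, Proposition~\ref{pair}(iii) gives $kv_x(x)-c_x\in\{0,1\}$. Thus $v_x(x)=1$ and $c_x\geq k-1$. Let $x<y$ be both lower. Then $v_y(y)=1$ and $v_x(y)=0$. Also $v_y(x)=1$, since $0<f_x(y)\leq1/k$. For the pair $x,y$ we get $\rho_y=0$ and $\rho_x=1$. The simple fraction $1/2$ contradicts Proposition~\ref{pair}(iv).
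\end{proof}

\begin{observation}\label{upperletter}
Suppose that upper letters exist, and let $t$ be the least one. Then the upper letters are $t,\ldots,n-1$, and for each upper letter $x$ the following holds.
\begin{itemize}
\item[(i)] If $t<b<n$, then $c_b=k$. Moreover, $v_x(b)=k-1$ for $x<b$ and $v_x(b)=k$ for $x\geq b$.
\item[(ii)] If $a<n$ and $c_a<k$, then $v_x(a)=c_a$.
\item[(iii)] Either $c_n=k$, or $c_n=k-1$ and $v_x(n)=k-2$.
\end{itemize}
\end{observation}

\begin{proof}
A letter $x<n$ is upper exactly when $p_x/p_n\geq(k-1)/k$. For such $x$, Proposition~\ref{pair} gives $f_x(x)=1$ and $f_a(x)\in\{\frac{k-1}k,1\}$ for $a\neq x,n$. This proves (ii). It also proves (i), because $f_b(x)<1$ for $x<b$ by Observation~\ref{mono}. Statement (iii) follows from $(k-1)c_n-kv_x(n)\in\{0,1\}$.
\end{proof}

\begin{proposition}\label{equal}
Let $x,a<n$ have the same count $c$, and let $x$ dominate $a$. Then one of the following holds:
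\begin{itemize}
\item[(i)] $f_a(x)=0$, so that $x$ is lower;
\item[(ii)] $c=k$ and $x$ is upper;
\item[(iii)] $c=k=4$, $v_x(a)=2$ and $v_x(x)=3$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $h=v_x(a)$, so that $h<v_x(x)\leq c$, and let $g=\gcd(h,c)$. Let $i/j$ be the successor of $h/c$ in $\F$. By~\eqref{farey}, $ic-jh=g$ and $j+c/g\geq k+1$. For the pair $x,n$ we have $E_a(i,j)=g>0$, hence $E_x(i,j)\geq0$. Therefore
\begin{equation}\label{succ}
j-g\leq jv_x(x)-ic\leq1,
\end{equation}
and consequently $g+c/g\geq k$.

If $g=c$, then $h=0$, which is (i). If $1<g<c$, then $g+c/g\leq2+k/2$. This forces $c=k=4$ and $h=2$, and~\eqref{succ} gives (iii).

If $g=1<c$, then $j\leq2$. For $j=2$, \eqref{succ} gives $2v_x(x)-c=1$, so $E_x(2,4)<0<E_a(2,4)$, which is impossible. For $j=1$ we have $h/c=(k-1)/k$, so $c=v_x(x)=k$. The fraction $(k-1)/k$ is an end of $I_x$, and by Proposition~\ref{pair}(iii) it is not the right end. This is (ii).
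\end{proof}

\begin{proposition}\label{middle}
There are at most six middle letters, and at most one of them has count $1$.
\end{proposition}

\begin{proof}
Let $k=4$ first. At most one letter $x$ satisfies Proposition~\ref{equal}(iii) for some $a$. Indeed, if $x<x'$ both do, then $I_{x'}$ has the end $1/2$ and the end $f_x(x')\geq3/4$, although $2/3\in\F$. The remaining middle letters have distinct counts, so there are at most five middle letters. The exceptional one has count $4$.

Let $k\geq5$. By Corollary~\ref{dom} and Proposition~\ref{equal}, the middle letters have distinct counts. Suppose that there are at least seven of them, and let $x$ be one. If $f_a(x)$ is not simple, then $c_a$ equals its denominator. Hence a non-simple end of $I_x$ is the value $f_a(x)$ for at most one middle letter $a\neq x$. It follows that $I_x$ has exactly one simple end $s_x>0$. Moreover, $f_a(x)=s_x$ for all middle letters $a\neq x$, with at most one exception $\pi(x)$.

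If $s_x$ is the right end of $I_x$, then $f_x(x)=s_x$ by Proposition~\ref{pair}(iii). If it is the left end, then $f_x(x)>s_x$. Choose four middle letters of the same kind. They form six pairs, of which at most four have the form $\{x,\pi(x)\}$. So we find $x<y$ of the same kind with $f_y(x)=s_x$ and $f_x(y)=s_y$.

If both are of the first kind, neither dominates the other, contrary to Corollary~\ref{dom}. If both are of the second kind, then for the pair $x,y$ we have
$$
\rho_y=\frac{s_x}{f_y(y)}<\frac{s_x}{s_y}<\frac{f_x(x)}{s_y}=\rho_x.
$$
Take two middle letters $z,z'$ outside $\{x,y,\pi(x),\pi(y)\}$. Then $\rho_z=\rho_{z'}=s_x/s_y$. The denominator of this fraction divides $v_y(z)=s_yc_z$ and $v_y(z')=s_yc_{z'}$, which are distinct positive integers not exceeding $k$. So $s_x/s_y$ is simple, contrary to Proposition~\ref{pair}(iv).
\end{proof}

\section{The deficit of a system}

We now show that four upper letters already force the conjectured bound.

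\begin{proposition}\label{four}
A light system with at least four upper letters satisfies $D\leq k+1$.
\end{proposition}

\begin{proof}
Let $t<b<y<d$ be upper letters, $t$ being the least one, and put $\Lambda=\{a<n\mid c_a<k\}$. By Observation~\ref{upperletter}, every $a\in\Lambda$ satisfies $a\leq t$ and $v_y(a)=c_a$, and
$$
D=\sum_{a\in\Lambda}(k-c_a)+\varepsilon,\qquad\text{where }\varepsilon=k-c_n\in\{0,1\}.
$$
Furthermore, $v_t(b)=v_t(d)=v_y(d)=k-1$ and $v_y(b)=k$.

For $x\in\Lambda$ we claim that $v_x(b)=v_x(d)$. This is clear for $x=t$. For $x<t$, both $v_x(b)/(k-1)$ and $v_x(d)/(k-1)$ are ends of $I(x,t)$. They must be equal, since any fractions $\frac h{k-1}<\frac{h'}{k-1}\leq1$ are separated by $\frac{h+1}k$. Denote the common value $v_x(b)=v_x(d)$ by $m_x$. Then $0\leq m_x\leq k-1$, and $m_x$ is non-decreasing in $x$.

Put $J_x=I(x,y)$. Proposition~\ref{pair}(i), applied to the letters $b$ and $d$, gives
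$$
J_x=\Bigl[0,\frac1k\Bigr]\ \text{ if }m_x=0,\qquad
J_x=\Bigl[\frac{m_x}k,\frac{m_x}{k-1}\Bigr]\ \text{ if }m_x\geq1.
$$
For every $a\in\Lambda\setminus\{x\}$, the number $f_a(x)$ is an end of $J_x$.

If $m=m_x\geq1$, then~\eqref{farey} says that $m=\gcd(m,k)\gcd(m,k-1)$ and that one of the two factors is $1$. So $m$ divides $k$ or $k-1$.

Call $x\in\Lambda$ \emph{active} if it dominates another letter of $\Lambda$. By Corollary~\ref{dom}, at most one letter of $\Lambda$ is inactive. We have
\begin{equation}\label{inactive}
m_x\geq2\ \text{ and }\ m_x\mid k-1\quad\Longrightarrow\quad x\text{ is inactive}.
\end{equation}
Indeed, the left end of $J_x$ then has denominator $k$, so it is not $f_a(x)$ for any $a\in\Lambda$. The right end is simple, so it equals $f_x(x)$.

\smallskip
\emph{Case 1: $m_x=0$ for some $x\in\Lambda$.}
Take the least such $x$. Proposition~\ref{pair}(iii) gives $v_x(x)=1$ and $c_x=k-1$. Any other $x'\in\Lambda$ satisfies $x'>x$. The number $f_x(x')$ is a positive end of $J_{x'}$ with denominator less than $k$, so $m_{x'}\geq1$.

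For the pair $x,x'$ we get $E_b(1,k)=m_{x'}>0$. Hence $E_x(1,k)\geq0$, that is, $v_{x'}(x)\geq k-1$. Thus $f_x(x')=1$ and $m_{x'}=k-1$, so $x'$ is inactive by~\eqref{inactive}. Therefore $\#\Lambda\leq2$ and $D\leq1+(k-1)+1$.

\smallskip
In the remaining cases, all ends of the intervals $J_x$ are positive. By Corollary~\ref{dom} and Proposition~\ref{equal}, the letters of $\Lambda$ then have distinct counts.

\smallskip
\emph{Case 2: all $m_x\geq1$, and $m_x=1$ for some $x\in\Lambda$.}
Here $J_x=[\frac1k,\frac1{k-1}]$, so every other letter of $\Lambda$ has count $k-1$. There is at most one such letter, and $D\leq(k-1)+1+1$.

\smallskip
\emph{Case 3: all $m_x\geq2$.}
Let $x$ be active. By~\eqref{inactive}, $k=q_xm_x$ for an integer $q_x$ with $2\leq q_x\leq k/2$. Thus $J_x=[\frac1{q_x},\frac{m_x}{k-1}]$, with both ends in lowest terms. Consequently, for $a\in\Lambda\setminus\{x\}$,
\begin{equation}\label{div}
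c_a\neq k-1\quad\Longrightarrow\quad f_a(x)=1/q_x\ \text{ and }\ q_x\mid c_a.
\end{equation}
By Proposition~\ref{pair}(iii), $(k-1)v_x(x)-m_xc_x\in\{0,1\}$. Since $q_xm_x\equiv1\pmod{k-1}$, either $c_x=k-1$, or
$$
c_x=k-1-q_x\qquad\text{and}\qquad v_x(x)=m_x-1.
$$
In the latter case we call $x$ \emph{deep}.

There is at most one deep letter. Suppose that $x<x'$ are deep, and put $q=q_x$ and $q'=q_{x'}$, so that $q\geq q'$. By~\eqref{div}, $q'\mid q+1$ and $q\mid q'+1$, which forces $q=3$ and $q'=2$. Then $6\mid k$, and for the pair $x,x'$ we obtain
$$
\rho_{x'}=\frac{(k-3)/3}{k/2-1}<\frac23<\frac{k/3-1}{(k-4)/2}=\rho_x.
$$
This contradicts Proposition~\ref{pair}(iv).

So $\Lambda$ contains at most one deep letter, at most one active letter of count $k-1$, at most one inactive letter, and nothing else. If there is no deep letter, then $D\leq1+(k-1)+1$.

Let $x$ be deep and put $q=q_x$. The letter $x$ contributes $q+1$ to $D$. We claim that $\varepsilon=0$. Otherwise $v_y(n)=k-2$, and $v_x(n)/(k-2)$ is an end of $J_x$, necessarily $1/q$. Since $q$ divides both $k$ and $k-2$, we get $q=2$. For the pair $x,n$ we then have
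$$
\rho_n=\frac{k/2-1}{k-1}<\frac12<\frac{k/2-1}{k-3}=\rho_x,
$$
again contrary to Proposition~\ref{pair}(iv).

By~\eqref{div}, every other letter of $\Lambda$ has count at least $q$. If there is at most one such letter, then $D\leq(q+1)+(k-q)=k+1$. Otherwise $\Lambda=\{x,x',z\}$, where $x'$ is active, $c_{x'}=k-1$ and $c_z\neq k-1$. By~\eqref{div}, $q_{x'}$ divides $c_x$, hence $q+1$, so it is coprime to $q$. Both $q$ and $q_{x'}$ divide $c_z$, whence $c_z\geq2q$. Therefore $D\leq(q+1)+1+(k-2q)\leq k$.
\end{proof}

\begin{proposition}\label{deficit}
Every system over $n$ letters satisfies
$$
D\leq\max\{k+1,\ 7k+1-n\}.
$$
\end{proposition}

\begin{proof}
Let the system be light first. By Proposition~\ref{four}, we may assume that it has at most three upper letters. We estimate $D+n=\sum_a(k+1-c_a)$.
\begin{itemize}
\item The lower letter contributes at most $2$, by Observation~\ref{lowerletter}.
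\item The middle letters contribute at most $k+5(k-1)$, by Proposition~\ref{middle}.
\item The upper letters and $n$ contribute at most $k+1+1+2$, by Observation~\ref{upperletter}. If there is no upper letter, $n$ contributes at most $k$.
\end{itemize}
Altogether $D+n\leq7k+1$.

In general, let $s$ be the number of letters with $c_a\leq k$. If $s=0$, then $D<0$. Otherwise the restriction to these letters is light, and its counts do not exceed the original ones. If $D'$ denotes its deficit, then $D\leq D'-(n-s)$, and the statement follows from the light case.
\end{proof}

\section{Shortest crucial words}

\subsection{The conjectured formula holds for $n\geq6k$}

\begin{corollary}\label{main}
For all $k\geq4$ and $n\geq6k$,
$$
\ell_k(n)=k^2(n-1)-k-1.
$$
Moreover, $\ell_k(n)\geq k^2(n-7)-1$ for all $k\geq4$ and $n\geq1$.
\end{corollary}

\begin{proof}
By Observation~\ref{word}, a crucial word has length at least $kp_n-1=k^2n-kD-1$. Proposition~\ref{deficit} gives $D\leq7k$ for all $n$, and $D\leq k+1$ for $n\geq6k$. The matching upper bound is~\eqref{upper}.
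\end{proof}

\subsection{The conjectured formula fails for $4\leq n\leq k/12$}

Given a chain of vectors increasing from $0$, we can build a word having all of them as Parikh vectors of prefixes. It suffices to write each difference of consecutive vectors, called a \emph{step}, as a word. We identify a position in a word with the Parikh vector of the prefix that ends there.

\begin{proposition}\label{fails}
If $4\leq n\leq k/12$, then $\ell_k(n)<k^2(n-1)-k-1$.
\end{proposition}

\begin{proof}
Write $k=3q-r$ with $r\in\{2,3,4\}$. Since $k\geq48$, we have $q\geq17$. Call the letters $3,\ldots,n$ \emph{large}, put $g=e_3+\cdots+e_n$, and define
\begin{align*}
v_1&=e_1+e_2+3g,\\
v_y&=(q-1)e_1+qe_2+(3q-1)g+\textstyle\sum_{3\leq b\leq y}e_b\qquad(2\leq y\leq n).
\end{align*}
Let $S_j=jv_1-e_1$ and $T_{i,y}=iv_y-e_y$ for $1\leq i,j\leq k$ and $y\geq2$. Then
\begin{align*}
T_{i,y+1}-T_{i,y}&=e_y+(i-1)e_{y+1},\\
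T_{i,2}-S_{iq-1}&=(2-i)e_1+(3-i)g&&(i=1,2),\\
S_{iq}-T_{i,n}&=(i-1)e_1+e_n&&(i=1,2),\\
T_{3,2}-S_k&=(r-2)e_1+(r-1)e_2+(3r-3)g,\\
T_{i,2}-T_{i-1,n}&=(q-1)(e_1+e_2)+(3q-i)g+e_n&&(4\leq i\leq k).
\end{align*}
So these vectors form a chain. For $i=1,2$, the vectors $T_{i,y}$ lie between $S_{iq-1}$ and $S_{iq}$. For $i\geq3$, they follow $S_k$.

We build a word $U$ from this chain. Each step is written with its letters sorted in the order $2,3,\ldots,n,1$, except for the following steps.
\begin{itemize}
\item The step from $S_9$ to $S_{10}$ is $1\,n^3\cdots3^3\,2$.
\item The step from $T_{i,y}$ to $T_{i,y+1}$ is $(y+1)^{i-1}y$, unless $y=2$ and $i\geq4$. In that case it is $2\,3^{i-1}$.
\item For $i\geq4$, the step from $T_{i-1,n}$ to $T_{i,2}$ is $3^\alpha\cdots n^\alpha\,3^\beta\cdots n^\beta\,n\,1^{q-1}2^{q-1}$, where $\alpha=\lfloor\frac{3q-i}2\rfloor$ and $\beta=\lceil\frac{3q-i}2\rceil$.
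\end{itemize}
For every letter $x$, the word $xU$ begins with an abelian $k$-th power. Also,
$$
|U|=k\bigl(2q-1+3q(n-2)\bigr)-1=k^2(n-1)-k-1-k\bigl(q-r(n-1)\bigr),
$$
and $r(n-1)<k/3<q$. It remains to prove that $U$ is free, since its reversal is then crucial.

For each $i=4,\ldots,k$, the word $U$ has a factor $R_i=1^{q-1}2^q$ around $T_{i,2}$. All other $1$'s and $2$'s lie in the prefix $U_0$ preceding $R_4$, which contains $3q-3$ ones and $3q$ twos. For $j\leq k$, the $j$-th $2$ lies between $S_{j-1}$ and $S_j$, where $S_0=0$. From the list of steps we read off three facts:
\begin{itemize}
\item[(a)] every run is shorter than $k$;
\item[(b)] a factor without $2$'s has fewer than $k$ ones and at most six runs of each large letter;
\item[(c)] a factor without large letters has at most $q$ twos.
\end{itemize}

Suppose that a factor $X$ of $U$ is an abelian $k$-th power, with block vector $w$. By (a), every run meets at most two blocks. If $w(2)=0$, then (b) gives $w(1)=0$, and a large letter occurs in at most $12<k$ blocks, which is impossible. So $w(2)\geq1$. By (c), every block contains a large letter.

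\emph{Suppose that $X$ contains some $R_i$.} At most one cut lies strictly inside $R_i$, so one of the two runs of $R_i$ lies in a single block. Thus $w(1)\geq q-1$ or $w(2)\geq q$, and $X$ contains all $1$'s or all $2$'s of $U$. In the former case it omits at most $q+2<k$ twos, and their number is divisible by $k$. So in both cases $X$ contains all $2$'s, and it is a prefix of $U$ containing $R_k$.

The Parikh vectors of such prefixes are $kv_2+se_3$, $T_{k,y}+se_{y+1}$ and $T_{k,n}$, where $0\leq s<k$ and $3\leq y<n$. Only $kv_2$ is divisible by $k$. Hence $w=v_2$, and $2v_2$ is a position in $U$. But the prefix of that length has the Parikh vector $T_{2,2}+e_3\neq2v_2$.

\emph{Suppose that $X$ contains no $R_i$.} Since $X$ has at least $k>2q$ twos, it is a factor of $U_0R_4$. This word has fewer than $2k$ ones and fewer than $2k$ twos, so $w(2)=1$ and $w(1)\leq1$. Then $X$ cannot contain the whole run $1^{q-1}$ of $R_4$, so its $k$ twos all lie in $U_0$. As $3q\leq k+4$, the word $X$ contains the fifth and the $k$-th $2$ of $U$. In particular, $w(1)=1$.

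The factors $11$ around $S_9$ and $22$ around $S_{10}$ force cuts at $S_9$ and $S_{10}$. There is only one $2$ between them, so $w=v_1$. The first cut is therefore $S_j$ for some $j$ with $1\leq j\leq9$, and one of the blocks starts at $S_k$. This block contains a $1$ and exactly three $3$'s. However, more than three $3$'s precede the first $1$ after $S_k$, a contradiction.
\end{proof}

\section{Shortest maximal words}\label{Maximal}

Let $\mu_k(n)$ be the least length of a maximal word over $n$ letters. The two propositions below show that, for $k\geq4$ and $n\geq2k+6$,
$$
k(k+1)(n-23)\leq\mu_k(n)\leq k(k+1)n.
$$

\subsection{The lower bound}

\begin{proposition}
Every maximal word $W$ over $n$ letters has length at least $k(k+1)(n-23)$.
\end{proposition}

\begin{proof}
Observation~\ref{word} gives two systems, one from the prefixes of $W$ and one from its suffixes. Let $B$ be the set of letters occurring fewer than $k(k+1)$ times in $W$. Remove from $B$ the last letter of each system. The restrictions of both systems to the remaining letters are light.

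In each restriction, all but at most nine letters are upper letters other than the least one. The exceptions are one lower letter, six middle letters, the least upper letter and the last letter. By Observation~\ref{upperletter}(i), there is thus a set $C\subseteq B$ of size $N\geq\#B-20$ on which both systems have the form
$$
v_x(a)=k\ \text{ for }a\leq x,\qquad v_x(a)=k-1\ \text{ for }a>x,
$$
each with respect to its own order of letters.

Erase all letters outside $C$ from $W$, and let $L$ be the length of the resulting word. The prefix vectors $v_x-e_x$ show that its letters number $(k-1)N+1,\ldots,kN-1$ are pairwise distinct. The suffix vectors $kv_x-e_x$ show that $d=L-k^2N+1\geq0$. They also show that the letters number $d+1,\ldots,d+k(N-1)$ form $N-1$ segments of length $k$, each containing a repeated letter.

If $N\geq3k$ and $d\leq kN-2k$, these two ranges overlap in at least $2k-1$ places. The first range then contains a whole segment, which is impossible. So either $N<3k$ or $d>kN-2k$. In both cases $L\geq k(k+1)N-3k^2$. Adding the letters outside $B$, we obtain $|W|\geq k(k+1)(n-20)-3k^2$.
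\end{proof}

\subsection{The upper bound}

\begin{proposition}
For $n\geq2k+6$ there is a maximal word of length $k(k+1)n$ over $n$ letters.
\end{proposition}

\begin{proof}
Put $\chi_y=e_1+\cdots+e_y$. For $1\leq j\leq k$ and $y\in\A$, let
\begin{align*}
P_{j,y}&=j(k\one+\chi_y)-e_y,\\
Q_{j,y}&=k(k+1)\one-(k+1-j)(k\one+e_y+\cdots+e_n)+e_y.
\end{align*}
These vectors form the chain
$$
0<Q_{1,1}<\cdots<Q_{1,n}<P_{1,1}<\cdots<P_{1,n}<Q_{2,1}<\cdots<P_{k,n}<k(k+1)\one.
$$
We build a word $W$ from it. The first step is $1$, the last one is $n$, and the others are written as follows:
$$
\begin{array}{ll}
Q_{j,y}\to Q_{j,y+1}:\ (y+1)\,y^{k-j},&\qquad Q_{j,n}\to P_{j,1}:\ 1^{j-1}n^{k-j},\\[2pt]
P_{j,y}\to P_{j,y+1}:\ (y+1)^{j-1}y,&\qquad P_{j,n}\to Q_{j+1,1}:\ 1\,n.
\end{array}
$$
The positions $P_{j,y}$ show that $yW$ is not free, and the positions $Q_{j,y}$ show that $Wy$ is not free. It remains to prove that $W$ is free. Note that $W$ is invariant under reversal combined with the renaming $y\mapsto n+1-y$, and that all its runs are shorter than $k$.

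The copies of $y$ in the two steps adjacent to $Q_{j,y}$, or in those adjacent to $P_{j,y}$, will be called a \emph{visit} of $y$. Each letter has $2k$ visits, of sizes
\begin{equation}\label{visits}
k,\ 1,\ k-1,\ 2,\ \ldots,\ 2,\ k-1,\ 1,\ k.
\end{equation}
A visit consists of a single letter and at most one further run.

Suppose that a factor $X$ is an abelian $k$-th power, with block vector $w$ and cuts $C_i=C_0+iw$. A visit meets at most three blocks, so $X$ meets two visits of some letter $b$. Hence $X$ contains every letter, except possibly the two cyclic neighbours of $b$. Each cut splits at most two visits. As $n\geq2k+6$, some letter $z$ occurs in $X$ and has no split visit.

The blocks thus determine $k$ adjacent intervals of the sequence~\eqref{visits}, each with sum $w(z)$. Any two consecutive terms sum to at least $k$, and no three consecutive terms are equal, so $w(z)\geq k$. Therefore $X$ omits at most $k$ copies of $z$. By symmetry, we may assume that it contains the first $2k-1$ visits of $z$.

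Then $C_0(n)=0$ and $C_k\geq P_{k-1,n}$. So $C_k(n)$ is a multiple of $k$ not less than $k^2-2$, whence $C_k\geq Q_{k,n}=k^2\one$. The candidates for $C_0$ are
$$
0,\qquad k\chi_{y-1}+e_y,\qquad k\chi_{y-1}+se_y+e_{y+1}\quad(1\leq s<k),
$$
and the candidates for $C_k$ are
$$
k^2\one+se_1,\qquad k^2\one+k\chi_y-e_y+se_{y+1}\quad(0\leq s<k),\qquad k(k+1)\one,
$$
with $s=0$ if $y=n$. The congruence $C_k\equiv C_0\pmod k$ leaves three possibilities.
\begin{itemize}
\item $C_0=0$ and $w=(k+1)\one$. Then $C_1=(k+1)\one$, but the step $1\,n$ from $P_{1,n}$ avoids this vector.
\item $C_0\in\{0,e_1\}$ and $w=k\one$. Then $C_3=3k\one+C_0$, but the step $1^2n^{k-3}$ from $Q_{3,n}$ avoids this vector, because $k\geq4$.
\item $C_0=k\chi_y-e_y+e_{y+1}$ and $w=k\one$. Then $C_1(n)=k$, so $C_1\leq Q_{2,1}=(k+1)\one+e_1$. But $C_1(y)=2k-1>k+2$.
\end{itemize}
Each possibility is contradictory, so $W$ is free.
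\end{proof}

\section{Conclusions}

Together with the results of~\cite{EK,GHK}, Corollary~\ref{main} determines $\ell_k(n)$ for every $k\geq2$ and all sufficiently large $n$. Its proof uses only the comparability of the vectors $jv_x-e_x$. The lower bound therefore applies to every word $W$ such that each $Wx$ ends with an abelian $k$-th power, whether or not $W$ is free.

Two questions remain open. For $k\geq48$, the alphabet size from which the formula holds lies between $k/12$ and $6k$. We do not know its exact value, nor the values of $\ell_k(n)$ below it. For maximal words, we have found the leading coefficient $k(k+1)$ for all $k\geq4$, which agrees with Bullock's coefficient $6$ for squares. The constant term is not determined, and the case $k=3$ is not covered by our argument.

\end{document}
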